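\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cl}{C^{\ell^1}}
\newcommand{\Hl}{H^{\ell^1}}

\begin{document}

\title{Amenable covers, loop spaces and $\ell^1$-invisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frigerio proved that an amenable open cover of multiplicity $k$ of a topological space $X$ forces the map $H_n(X;\R)\to \Hl_n(X;\R)$ to vanish for all $n\geq k$. We give a short proof that uses only F\o lner sets and textbook algebraic topology. Gromov's Mapping Theorem, on which the earlier proofs depend, is replaced by an induction on the degree that passes from a space to the loop space of its universal covering.
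\end{abstract}
\maketitle

By work of Gromov~\cite{Gro} and Ivanov~\cite{Iva}, a real homology class has zero $\ell^1$-seminorm as soon as its degree is at least the multiplicity of some amenable open cover of the space. One may ask for more. Following~\cite{Loeh, Fri}, call a class \emph{$\ell^1$-invisible} if it lies in the kernel of the natural map
$$
\iota_n\colon H_n(X;\R)\to \Hl_n(X;\R)\ ,
$$
that is, if its representatives bound absolutely summable chains. The purpose of this note is to give an elementary proof of the main result of~\cite{Fri}:

\begin{thm_intro}[Frigerio]\label{main:thm}
If a topological space $X$ has an amenable open cover of multiplicity $k$, and $n\geq k$, then all classes in $H_n(X;\R)$ are $\ell^1$-invisible.
\end{thm_intro}

Frigerio's proof diffuses chains on multicomplexes. L\"oh and Sauer~\cite{LS} gave a second proof via classifying spaces of families. The most direct earlier arguments known to us are Ivanov's~\cite{Leray}, via the double complex of the cover, and Raptis'~\cite{Rap}, via homotopy colimits. All four take as an input some form of Gromov's Mapping Theorem, which says in particular that bounded cohomology ignores higher homotopy groups, and which is carried over to $\ell^1$-homology by Banach space duality~\cite{MM, Loeh}. A large part of the difficulty lies in this input. It has been proved by means of multicomplexes~\cite{Gro, FM}, of towers of principal bundles that kill the homotopy groups one at a time~\cite{Iva}, and of a Serre spectral sequence for bounded cohomology~\cite{LMR}. The recent approach to the vanishing of the seminorm in~\cite{CCM} is again based on multicomplexes.

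The proof below uses none of these tools, and involves neither bounded cohomology nor duality. They are all replaced by a direct proof, about a page long, of the following statement.

\begin{thm_intro}\label{fill:thm}
For every $n\geq 0$ there is a constant $K_n$ with the following property. Let $Y$ be a path connected space with amenable fundamental group, and let $z\in\Cl_n(Y)$ be a cycle (whose coefficients sum to zero, if $n=0$). Then $z=\partial b$ for some $b\in \Cl_{n+1}(Y)$ with $\|b\|_1\leq K_n\|z\|_1$.
\end{thm_intro}

The idea is to argue by induction on $n$ for all such spaces at once. The loop space of the universal covering $\widetilde Y$ is path connected and has abelian fundamental group, so the inductive hypothesis applies to it. This lets us lift $n$-chains from $\widetilde Y$ to its path space, where they can be coned off (Section~\ref{path:sec}). An average over a F\o lner set brings us back to $Y$ (Section~\ref{average:sec}). Theorem~\ref{main:thm} then follows by a diagram chase (Section~\ref{proof:sec}).

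As a statement, Theorem~\ref{fill:thm} is not new: it follows by duality from the results of Gromov and Ivanov (compare~\cite{MM}). Our contribution is its inductive proof, for which we know no earlier source. Several ingredients are borrowed. Alternating between universal coverings and loop spaces is a device of Serre~\cite{Serre}. The lifting is an acyclic carrier argument, and its closest relative is the treatment of fibrations with boundedly acyclic fibres in~\cite{LMR}. Fauser and L\"oh~\cite{FL} used F\o lner sets to fill cycles in \emph{aspherical} spaces with amenable fundamental group. The repeated halving of the norm and the reduction to the singular complex are as in~\cite{Fri}. Finally, Section~\ref{proof:sec} is a stripped-down version of the double complex argument of~\cite{Leray}, with coverings of $X$ in the role they have in~\cite{Rap}.

\section{Preliminaries}\label{preliminary:sec}

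\subsection*{Amenable covers}
A group $\G$ is amenable if and only if it satisfies F\o lner's condition~\cite{Fol}: for every finite $S\subseteq \G$ and every $\eta>0$ there is a finite non-empty $F\subseteq\G$ with $|Fg\,\triangle\, F|\leq \eta |F|$ for all $g\in S$. Abelian groups and subgroups of amenable groups are amenable.

An open cover $\{U_i\}_{i\in I}$ of $X$ is \emph{amenable} if $\pi_1(U_i,x)\to\pi_1(X,x)$ has amenable image for all $i\in I$ and $x\in U_i$. Its \emph{multiplicity} is the largest number of indices $i$ for which the sets $U_i$ have a common point. Neither $X$ nor the $U_i$ need be connected, and $I$ may be infinite.

\subsection*{$\ell^1$-homology}
All coefficients are real, and $C_*(Y)$ is the singular chain complex of $Y$. We write $\Cl_q(Y)$ for the Banach space of possibly infinite sums $c=\sum a_\sigma\sigma$ of singular $q$-simplices with $\|c\|_1=\sum|a_\sigma|<\infty$. Any assignment of chains of norm at most $L$ to the singular $q$-simplices extends to a linear operator of norm at most $L$ on $\Cl_q(Y)$. In particular, the boundary $\partial$ makes $\Cl_*(Y)$ into a complex, with homology $\Hl_*(Y)$, and a continuous map $f$ induces a chain map $f_*$ of norm at most $1$.

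\subsection*{The singular complex}
For any space $Y$, let $Y'$ be the geometric realization of its singular simplicial set. This is a CW complex, and the evaluation map $j\colon Y'\to Y$ is a weak homotopy equivalence~\cite[Theorem 4]{Mil}. Each singular simplex $\sigma\colon\Delta^q\to Y$ has a characteristic map $\sigma'\colon \Delta^q\to Y'$. We have $j\circ\sigma'=\sigma$, and $\sigma\mapsto\sigma'$ commutes with taking faces. Hence:
\begin{itemize}
\item[$(*)$] every finite (resp.~$\ell^1$) cycle in $Y$ is the image under $j_*$ of a finite (resp.~$\ell^1$) cycle in $Y'$ of the same norm.
\end{itemize}
We will use this only to ensure that covering spaces exist.

\section{Lifting chains to the path space}\label{path:sec}
We are going to prove Theorem~\ref{fill:thm} with the constants defined by
$$
K_0=L_0=1\, ,\qquad L_q=1+2(q+1)K_{q-1}L_{q-1}\, ,\qquad K_q=2L_q\qquad (q\geq 1)\ .
$$
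The next proposition is the step that gains one degree.

\begin{prop}\label{path:prop}
Let $n\geq 1$, and assume that Theorem~\ref{fill:thm} holds in all degrees $q<n$, with the constants $K_q$. Let $Z$ be a simply connected space. Then there are linear operators $h\colon \Cl_q(Z)\to\Cl_{q+1}(Z)$ of norm at most $L_q$, for $0\leq q\leq n$, such that
$$
c=\partial h c+h\partial c\qquad \text{for all } c\in\Cl_n(Z)\ .
$$
\end{prop}

\begin{proof}
Fix $x_0\in Z$. Let $P$ be the space of paths $\gamma\colon[0,1]\to Z$ starting at $x_0$, and let $e\colon P\to Z$, $e(\gamma)=\gamma(1)$, be the path fibration~\cite[Section 4.3]{Hat}. For a singular simplex $\sigma\colon\Delta^q\to Z$ consider the pulled back fibration
$$
r\colon E_\sigma=\{(t,\gamma)\in\Delta^q\times P\, |\, \sigma(t)=\gamma(1)\}\longrightarrow \Delta^q\ .
$$
Its base is contractible and its fibre is homotopy equivalent to the loop space $\Omega Z$. Since $Z$ is simply connected, $E_\sigma$ is therefore path connected, and $\pi_1(E_\sigma)\cong\pi_2(Z)$ is abelian. So our assumption applies to $E_\sigma$.

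The map $r$ has a continuous section $\rho$: to $t\in\Delta^q$ assign a fixed path from $x_0$ to $\sigma(v_0)$, where $v_0$ is the first vertex of $\Delta^q$, followed by the image under $\sigma$ of the segment from $v_0$ to $t$. If $\partial^i\sigma$ is the $i$-th face of $\sigma$, we identify $E_{\partial^i\sigma}$ with the part of $E_\sigma$ lying over the $i$-th face of $\Delta^q$. These identifications are compatible with passing to faces of faces.

Let $\id_q$ be the identity of $\Delta^q$, viewed as a singular simplex. By induction on $q\leq n$, we choose for each $q$-simplex $\sigma$ a chain $c_\sigma\in\Cl_q(E_\sigma)$ with
\begin{equation}\label{lift:eq}
\partial c_\sigma=\sum_{i=0}^q(-1)^i c_{\partial^i\sigma}\quad(\text{if } q\geq1)\, ,\qquad r_*c_\sigma=\id_q\, ,\qquad \|c_\sigma\|_1\leq L_q\ .
\end{equation}
For $q=0$ take any point of $E_\sigma$. For $q\geq 1$ put $w=\sum_i(-1)^ic_{\partial^i\sigma}\in\Cl_{q-1}(E_\sigma)$. If $q=1$, then $w$ is a difference of two points. If $q\geq 2$, then $\partial w=0$, because each face of codimension two contributes twice, with opposite signs. Theorem~\ref{fill:thm} in degree $q-1$ thus provides $c\in\Cl_q(E_\sigma)$ with
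$$
\partial c=w\, ,\qquad \|c\|_1\leq (q+1)K_{q-1}L_{q-1}\ .
$$
Since $r_*w=\partial\,\id_q$, the chain $\id_q-r_*c$ is a cycle. Hence
$$
c_\sigma=c+\rho_*(\id_q-r_*c)
$$
has boundary $w$, projects to $\id_q$, and has norm at most $1+2\|c\|_1\leq L_q$.

Let $s(\sigma)$ be the image of $c_\sigma$ under the projection $E_\sigma\to P$. The composition of this projection with $e$ is $\sigma\circ r$. By~\eqref{lift:eq}, we thus obtain operators $s\colon\Cl_q(Z)\to\Cl_q(P)$, for $q\leq n$, with
$$
\partial s=s\partial\, ,\qquad e_*s=\id\, ,\qquad \|s\|\leq L_q\ .
$$
Shrinking paths to their starting point contracts $P$. Coning off simplices along this contraction gives operators $\kappa\colon\Cl_q(P)\to\Cl_{q+1}(P)$ that send simplices to simplices and satisfy $\partial\kappa+\kappa\partial=\id$ in positive degrees. Now take $h=e_*\kappa s$.
\end{proof}

\section{Averaging of chains}\label{average:sec}
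Let $Y$ be a connected CW complex with universal covering $\pi\colon\widetilde Y\to Y$ and deck group $\G$. For a finite non-empty set $F\subseteq \G$ we put
$$
\mu_F\colon \Cl_*(\widetilde Y)\to\Cl_*(\widetilde Y)\, ,\qquad \mu_F\, c=\frac1{|F|}\sum_{f\in F}f\cdot c\ .
$$
This is a chain map of norm at most $1$, and $\pi_*\mu_F=\pi_*$.

\begin{lemma}\label{folner:lemma}
Suppose that $\G$ is amenable. If $w\in\Cl_q(\widetilde Y)$ and $\pi_*w=0$, then $\inf_F\|\mu_F\,w\|_1=0$.
\end{lemma}

\begin{proof}
Choose a lift $\widetilde\sigma$ of each $q$-simplex $\sigma$ of $Y$, and write $w=\sum_{\sigma,g}a_{\sigma,g}\,g\widetilde\sigma$. By hypothesis $\sum_g a_{\sigma,g}=0$ for each $\sigma$. So $w=\sum_{\sigma,g}a_{\sigma,g}(g\widetilde\sigma-\widetilde\sigma)$, and
$$
\|\mu_F\,w\|_1\leq\sum_{\sigma,g}|a_{\sigma,g}|\,\frac{|Fg\,\triangle\,F|}{|F|}\ .
$$
Let $\varepsilon>0$. Each fraction is at most $2$, so there is a finite $S\subseteq\G$ such that the terms with $g\notin S$ sum to less than $\varepsilon$, whatever $F$ is. By F\o lner's condition, we can choose $F$ so that the terms with $g\in S$ also sum to less than $\varepsilon$.
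\end{proof}

\begin{proof}[Proof of Theorem~\ref{fill:thm}]
For $n=0$, we obtain $b$ by replacing each point occurring in $z$ with a path from a fixed basepoint to that point.

Let $n\geq1$, and assume the theorem in lower degrees, for all spaces. By $(*)$ we may suppose that $Y$ is a CW complex. Let $h$ be given by Proposition~\ref{path:prop} for $Z=\widetilde Y$. Given a cycle $z\neq 0$, choose one lift of each of its simplices to get a chain $\widetilde z$ with $\pi_*\widetilde z=z$ and $\|\widetilde z\|_1=\|z\|_1$. Since $\pi_*\partial\widetilde z=0$, Lemma~\ref{folner:lemma} yields a set $F$ such that $c=\mu_F\,\widetilde z$ satisfies
$$
\pi_*c=z\, ,\qquad \|c\|_1\leq\|z\|_1\, ,\qquad \|\partial c\|_1\leq \frac{\|z\|_1}{2L_{n-1}}\ .
$$
Set $b_0=\pi_*hc$ and $z_1=\pi_*h\partial c$. Projecting the identity $c=\partial hc+h\partial c$ to $Y$ gives
$$
z=\partial b_0+z_1\, ,\qquad \|b_0\|_1\leq L_n\|z\|_1\, ,\qquad \|z_1\|_1\leq \|z\|_1/2\ .
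$$
In particular $z_1$ is a cycle, so we can repeat the construction (taking all further chains to be zero if we reach the zero cycle). We get $z_i=\partial b_i+z_{i+1}$ with $\|z_i\|_1\leq 2^{-i}\|z\|_1$ and $\|b_i\|_1\leq 2^{-i}L_n\|z\|_1$. The chain $b=\sum_{i\geq0} b_i$ has boundary $z$ and norm at most $2L_n\|z\|_1=K_n\|z\|_1$.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{proof:sec}
Let $\{U_i\}_{i\in I}$ be an amenable open cover of $X$ of multiplicity at most $k$, and let $n\geq k$. The preimage of this cover under $j\colon X'\to X$ has the same properties, since $j$ is injective on fundamental groups. By $(*)$ we may thus assume that $X$ is a CW complex. A finite cycle is a finite sum of cycles in the components of $X$, so we may assume that $X$ is connected. Finally, we replace the $U_i$ by their path components. These are open, and the new cover is still amenable and of multiplicity at most $k$.

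\subsection*{The coverings $X_J$}
Let $X_i\to X$ be the connected covering associated to the image of $\pi_1(U_i)\to\pi_1(X)$, for some basepoint in $U_i$. Then $\pi_1(X_i)$ is amenable, and the inclusion of $U_i$ lifts to a map $\lambda_i\colon U_i\to X_i$ \cite[Propositions 1.33 and 1.36]{Hat}.

For a finite set $J\subseteq I$, let $U_J=\bigcap_{i\in J}U_i$, and let $X_J$ be the fibre product over $X$ of the $X_i$, $i\in J$. In particular $U_\emptyset=X_\emptyset=X$. The $\lambda_i$ define injective maps $U_J\to X_J$, which commute with the inclusions $U_J\to U_{J'}$ and the projections $X_J\to X_{J'}$, for $J'\subseteq J$.

If $i\in J$, then $X_J\to X_i$ is a covering, so every path component of $X_J$ has amenable fundamental group. An $\ell^1$-cycle of degree $q\geq 1$ in $X_J$ can therefore be filled one component at a time by Theorem~\ref{fill:thm}. The fillings are summable, because $K_q$ does not depend on the component. Thus
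\begin{equation}\label{acyclic:eq}
\Hl_q(X_J)=0\qquad\text{for } q\geq1,\ J\neq\emptyset\ .
\end{equation}

\subsection*{The diagram chase}
Call a finite chain \emph{small} if each of its simplices has image in some $U_i$. Every class in $H_n(X;\R)$ is represented by a small cycle~\cite[Proposition 2.21]{Hat}. Let $A_{0,q}$ be the space of small $q$-chains, and consider the algebraic direct sums
$$
A_{p,q}=\bigoplus_{|J|=p}C_q(U_J)\quad (p\geq1)\, ,\qquad B_{p,q}=\bigoplus_{|J|=p}\Cl_q(X_J)\quad(p\geq0)\ .
$$
Fix a total order on $I$. On the summand indexed by $J=\{i_1<\dots<i_p\}$, let $\delta$ be the sum, with signs $(-1)^{m-1}$, of the natural maps to the summands indexed by $J\setminus\{i_m\}$. For $p=0$ we set $\delta=0$. Then $\delta^2=0$ and $\delta\partial=\partial\delta$. The maps $U_J\to X_J$ identify $A_{p,q}$ with a subspace of $B_{p,q}$, compatibly with $\partial$ and $\delta$.

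The bound on the multiplicity gives $A_{k+1,q}=0$. Moreover, the complex $(A_{*,q},\delta)$ is exact at every $p\geq 0$. Indeed, it is the direct sum, over the small $q$-simplices $\sigma$, of the augmented simplicial chain complex of the simplex with non-empty vertex set $\{i\in I\,|\,\sigma(\Delta^q)\subseteq U_i\}$.

\begin{lemma}\label{chase:lemma}
Let $0\leq p\leq k$, and let $a\in A_{p,n-p}$ satisfy $\delta a=0$ and $\partial a=0$. Then $a=\partial\delta b$ for some $b\in B_{p+1,n-p+1}$.
\end{lemma}

\begin{proof}
We use descending induction on $p$. By exactness, $a=\delta a'$ for some $a'\in A_{p+1,n-p}$. If $p=k$, then $a'=0$, and we take $b=0$.

If $p<k$, the element $\partial a'\in A_{p+1,n-p-1}$ is killed by $\delta$ and by $\partial$. By induction, $\partial a'=\partial\delta b'$ for some $b'\in B_{p+2,n-p}$. So $a'-\delta b'\in B_{p+1,n-p}$ is a $\partial$-cycle, of degree $n-p\geq n-k+1\geq 1$. By~\eqref{acyclic:eq} we have $a'-\delta b'=\partial b$ for some $b\in B_{p+1,n-p+1}$. Applying $\delta$ gives $a=\partial\delta b$.
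\end{proof}

For $p=0$, Lemma~\ref{chase:lemma} says that every small $n$-cycle is the boundary of a chain $\delta b\in B_{0,n+1}=\Cl_{n+1}(X)$. This proves Theorem~\ref{main:thm}. \qed

\begin{rem}
Frigerio points out in~\cite[Remark 4.5]{Fri} that his proof can do without bounded cohomology when $X$ is an aspherical CW complex. The argument above does so for every space. Consequently it also reproves Gromov's Vanishing Theorem. A bounded $n$-cocycle extends continuously to $\Cl_n(X)$, and the extension is zero on $\partial\Cl_{n+1}(X)$. Under the hypotheses of Theorem~\ref{main:thm}, the cocycle is thus zero on all finite $n$-cycles, so its class in $H^n(X;\R)$ is trivial by the Universal Coefficient Theorem.
\end{rem}

\end{document}
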